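\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\newtheorem{defn}[prop]{Definition}

\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\df}{\operatorname{def}}

\title[Curves on surfaces in Calabi-Yau 3-folds]{Curves on surfaces in Calabi-Yau 3-folds:\\ the exact range}
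\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gholampour, Sheshmani and Thomas showed that, under a cohomology vanishing hypothesis, the 1-dimensional subschemes of surfaces $D\in|kL|$ in a Calabi-Yau 3-fold form a locally complete moduli space of torsion sheaves. By work of Feyzbakhsh and Thomas, for $k\gg0$ this is essentially the whole moduli space. We give necessary and sufficient conditions for both statements. We need $k$ to exceed a multiple of the degree of the curve, and the multiple is the same for all polarized Calabi-Yau 3-folds. When the Picard group is $\Z L$ and $k$ is large we treat all curve classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth complex projective 3-fold with $K_X\cong\O_X$ and $H^1(\O_X)=0$, and let $L$ be any ample divisor on it. We set $h=L^3$ and $H=kL$, and use $L$ to define degrees and stability. Fix $n\in\Z$ and an effective class $\beta\in H_2(X,\Z)/\text{torsion}$, possibly zero, of degree $d$. Let $I_n(X,\beta)$ be the Hilbert scheme of subschemes $Z\subset X$ with $[Z]=\beta$ and $\chi(\O_Z)=n$.

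Gholampour, Sheshmani and Thomas \cite{GST} study the relative Hilbert scheme $\hilb_{\beta,n}(\H/|H|)$ of pairs
$$
Z\subset D,\qquad Z\in I_n(X,\beta),\quad D\in|H|.
$$
Such a pair gives a torsion sheaf $i_*I_Z=\I_Z/\O(-D)$ on $X$, with Chern character
$$
v=\big(0,\ H,\ -\tfrac12H^2-\beta,\ \tfrac16H^3-n\big).
$$
Their main theorem assumes that
\begin{equation}\label{van}
H^i(\I_Z(H))=0\quad\text{for all }i>0\text{ and all }Z\in I_n(X,\beta).
\end{equation}
It concludes that $\hilb_{\beta,n}(\H/|H|)$ is a \emph{locally complete} moduli space, and so has a symmetric obstruction theory. We take locally complete to mean that the sheaves $i_*I_Z$ are simple and that the classifying map to the space of simple sheaves is an open immersion.

Feyzbakhsh and Thomas \cite{FT} proved that, for fixed $(X,L,\beta,n)$ and $k\gg0$, these sheaves are stable and are essentially the only semistable sheaves of class $v$. They assumed a form of the Bogomolov-Gieseker conjecture of \cite{BMT}. A version of that conjecture with an error term, which suffices for their result, has now been proved by Li, Liu, Perry and Zhao \cite{LLPZ}; see also \cite{Re}. Our aim is to find exactly when the conclusions of \cite{GST} and \cite{FT} hold.

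Write $\equiv$ for numerical equivalence and $\Pic^\tau\!X$ for the finite group of numerically trivial line bundles. By a \emph{curve} we mean a Cohen-Macaulay subscheme of dimension 1.

\begin{defn}\label{def}
A sheaf is \emph{standard} if it has the form $(\I_Z/\O(-D))\otimes\tau$ with $Z\subset D\equiv H$, $\dim Z\le1$ and $\tau\in\Pic^\tau\!X$. The \emph{threshold} of $(\beta,H)$ is
$$
n^*=\min\big\{H\cdot C_1+\chi(\O_{C_1})+\chi(\O_{C_2})\big\}\ \in\ \Z\cup\{+\infty\},
$$
taken over all curves $C_1,C_2\subset X$ with $[C_2]=\beta+[C_1]$ and $0<\deg C_1\le k/4$. \hfill$\oslash$
\end{defn}

Let $\M(v)$ be the moduli space of Gieseker semistable sheaves of class $v$.

\begin{theorem}\label{thm:main}
There is an effectively computable integer $K$, independent of $X$, $L$, $\beta$ and $n$, with the following property. Suppose that $k\ge K(d+1)$, and that either $n\le k^2/K$ or $X$ contains a curve of degree at most $k/K$. Then the standard sheaves of class $v$ are slope stable, and the following hold.
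\begin{enumerate}[\rm(a)]
\item If $n<n^*$ then every slope semistable sheaf of class $v$ is standard. Moreover \eqref{van} holds, and there is an isomorphism of schemes
$$
\M(v)\ \cong\ \coprod_{M\equiv H}\hilb_{\beta,n}(\H/|M|)\times\Pic^\tau\!X .
$$
\item If $n\ge n^*$ then some slope stable sheaf of class $v$ is not standard.
\end{enumerate}
\end{theorem}

In case (a) each $\hilb_{\beta,n}(\H/|M|)$ is a projective bundle over $I_n(X,\beta)$. So by \cite[Corollary 3.3]{GST} the full Donaldson-Thomas invariant of $v$ is a multiple of the MNOP invariant $I_{\beta,n}$:
\begin{equation}\label{DT}
DT(v)=|\Pic^\tau\!X|^2\,(-1)^{\mathsf c-1}\,\mathsf c\cdot I_{\beta,n},\qquad \mathsf c=\chi(\O(H))-kd-n.
\end{equation}

\begin{cor}\label{cor}
If $L$ is very ample, $k>K(d+1)$ and $k\ge n+\binom d2-1$, then the conclusions of Theorem \ref{thm:main}(a) and the formula \eqref{DT} hold.
\end{cor}

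Indeed, a projective curve of degree $e$ has $\chi\ge e(3-e)/2$. The resulting lower bound for the expression in Definition \ref{def} increases with $\deg C_1\in[1,k/4]$, so
\begin{equation}\label{gotz}
n^*\ \ge\ k+2-\tbinom d2 .
\end{equation}
The last inequality in Corollary \ref{cor} is the one under which Gotzmann's regularity theorem gives \eqref{van}. So, once $k>K(d+1)$, the classical effective bound for the local statement of \cite{GST} already gives the global statement.

When $\Pic X=\Z L$ we can remove the restriction on $\beta$.

\begin{theorem}\label{thm:pic}
Suppose that $\Pic X=\Z L$. There are constants $k_0,c_0$, depending only on $X$, such that the following holds for all $k\ge k_0$ and all $(\beta,n)$ with $I_n(X,\beta)\ne\emptyset$.

The standard sheaves of class $v$ are all slope stable if $2d<kh$, and one of them is unstable if $2d>kh+c_0$. Whenever they are all slope stable, statements {\rm(a)} and {\rm(b)} of Theorem \ref{thm:main} hold.
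\end{theorem}

In particular the linear dependence on $d$ in Theorem \ref{thm:main} cannot be improved. Finally, the hypothesis of \cite{GST} turns out to be necessary for their conclusion.

\begin{theorem}\label{thm:local}
Suppose either that $k^3\ge K(d+1)^2$, or that $\Pic X=\Z L$ and $k\ge k_0$. Then, for every $n$, $\hilb_{\beta,n}(\H/|H|)$ is locally complete if and only if \eqref{van} holds.
\end{theorem}

\begin{example}
Let $X$ be a smooth quintic, $L$ the hyperplane class, and $k$ large.
\begin{itemize}
\item For $\beta=0$, taking $C_1=C_2$ to be a line gives equality in \eqref{gotz}. So $\M(v)$ is the relative Hilbert scheme of $n$ points precisely when $n\le k+1$.
\item Let $d=5a-1$ with $1\le a\le k/2$. Curves of degree $e$ in $X$ have $\chi\ge-e(e+5)/10$ by \cite{LR}. It follows that the threshold is attained by a line and a complete intersection of type $(1,a)$, so $n^*=k+1-\frac52a(a+1)$. \hfill$\oslash$
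\end{itemize}
\end{example}

Pairs $(C_1,C_2)$ like those in Definition \ref{def} appear in the work of Denef and Moore \cite{DM}, and in the wall-crossing formulae of Toda \cite{To} and Feyzbakhsh \cite{F}. The last two papers assume the conjecture of \cite{BMT}. For a fixed $X$ satisfying it and $k$ large, much of Theorem \ref{thm:main}(a) could be extracted from their description of the walls. The new points here are the converse statements, the independence of $X$ and $L$, and the range $2d\le kh+c_0$ in Theorem \ref{thm:pic}. That range extends beyond the one in \cite{To} and \cite[Theorem 1.1]{F}.

As in \cite{To,FT,F}, we decompose a sheaf along a wall for tilt stability. Two difficulties arise in doing this uniformly.
\begin{itemize}
\item The inequality of \cite{LLPZ} has an error of order $kh$ on the class $v$, and $h$ is unbounded. We replace this by an error proportional to the discriminants of the two factors, using flops.
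\item The factors could be twisted by a divisor class of degree zero. We exclude this by a universal bound for the degree of such a class on a curve.
\end{itemize}

\section{Bounds on the third Chern character}\label{sec:bounds}

The letter $\kappa$ denotes a sufficiently large absolute constant, which may increase from one statement to the next. The constant $K$ is chosen last. We write $\O(j)=\O_X(jL)$, $c_2=c_2(X)$ and $\ch^b=e^{-bL}\ch$. A 2-dimensional sheaf $T$ has multiplicity $m(T)=\ch_1(T)L^2$ and slope $\nu(T)=\ch_2(T)L/m(T)$.

The divisor $\Lambda=10L$ is very ample \cite{OP}. By Kodaira vanishing and Castelnuovo-Mumford regularity, a line bundle $\equiv jL$ is globally generated if $j>30$. Since $c_2L\ge0$, we have $h^0(\O(j))\ge j^3h/6$ for $j>0$.

The bundle $T_X(3\Lambda)=\Omega^2_X(3\Lambda)$ is globally generated. So its second Chern and Segre classes, $c_2+27\Lambda^2$ and $54\Lambda^2-c_2$, are nonnegative on surfaces. Hence
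\begin{equation}\label{c2}
|c_2\cdot S|\le\kappa\,SL^2\quad\text{for every effective divisor }S.
\end{equation}
Let $M$ be a line bundle with $ML^2=sh\ge0$, and let $S\in|\Lambda|$ be general. Summing the bound $h^0\le\deg+1$ over the twists $M-i\Lambda$ of nonnegative degree on a curve section gives
\begin{equation}\label{crude}
h^0(M|_S)\le5h(s+20)^2,\qquad h^0(M)\le\tfrac h6(s+30)^3.
\end{equation}

We use tilt stability \cite{BMT,BMS} on $(X,L)$ and on $(\P^3,\O(1))$, in the coordinates of \cite{FT}. Let $\mu=\ch_1L^2/(h\ch_0)$, with extreme Harder-Narasimhan (HN) slopes $\mu^\pm$. The heart $\A_b$ consists of the two-term complexes $E$ with $\mu^+(\H^{-1}E)\le b<\mu^-(\H^0E)$. A subobject of a sheaf in $\A_b$ is a sheaf. For $w>b^2/2$ put
$$
\nu_{b,w}(E)=\frac{\ch_2(E)L-wh\ch_0(E)}{\ch_1^b(E)L^2},
$$
or $+\infty$ if the denominator vanishes. For $p<q$, the \emph{chord} $(p,q)$ is the open segment from $(p,p^2/2)$ to $(q,q^2/2)$. It lies on the line $2w=(p+q)b-pq$. We need four known facts.

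\begin{enumerate}[(T1)]
\item \cite[Lemma 4.3]{BMS} Let $E\in\A_b$ be $\nu_{b,w}$-semistable of finite slope $\lambda$, and let $(p,q)$ be the chord of gradient $\lambda$ through $(b,w)$. Then $E$ lies in the heart and is semistable of slope $\lambda$ at every point of this chord. We say that $E$ is \emph{semistable along} $(p,q)$. In particular $\mu^+(\H^{-1}E)\le p$ and $\mu^-(\H^0E)\ge q$. For $p\in\Z$, the object $\O(p)[1]$ is semistable along every chord $(p,q)$.

\item \cite[Appendix B]{BMS}, \cite[Sections 2--3]{FT} Let $T$ be a slope semistable 2-dimensional sheaf. Call it \emph{semistable at radius} $\rho$ if it is semistable along $(\nu(T)-\rho,\nu(T)+\rho)$. Either this holds for all $\rho>0$, or it holds precisely for $\rho\ge\rho_0>0$. In the second case there is an exact sequence $0\to E\to T\to B\to0$ of objects semistable along the chord of radius $\rho_0$, with $\rk E>0$.

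\item \cite[Proposition 5.1.3]{BMT} Let $B$ be semistable along $(p,q)$, with $\H^0B$ torsion. Then the sheaf $\H^0(B^\vee[1])$ is semistable along $(-q,-p)$. The only other cohomology sheaf of $B^\vee[1]$ is 0-dimensional and lies in degree 1.

\item \cite{Ma} On $\P^3$, if $E$ is semistable along $(\lambda-\rho,\lambda+\rho)$ then $\ch_3^\lambda(E)\le\frac16\rho^2\ch_1^\lambda(E)$.
\end{enumerate}

If $E_i$ is semistable along $(p_i,q_i)$, then comparing slopes where the chords cross shows
\begin{equation}\label{cross}
p_2<p_1<q_2<q_1\quad\Longrightarrow\quad\Hom(E_1,E_2)=0.
\end{equation}
In (T2) the sheaves $E$ and $\H^{-1}B=\ker(E\to T)$ have the same rank, so (T1) gives
\begin{equation}\label{rank}
2\rho_0\,h\rk E\le m(T).
\end{equation}

For fixed $X$ the next result is weaker than \cite[Theorem 1.1]{LLPZ}. We give a short direct proof, which shows that the constant is absolute. The idea of inducing stability from projective space comes from \cite{Po,Li,CF}.

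\begin{prop}\label{push}
If a slope semistable 2-dimensional sheaf $T$ on $X$ is semistable at radius $\rho$, then $\ch_3^{\nu(T)}(T)\le\frac16(\rho+\kappa)^2\,m(T)$.
\end{prop}

\begin{proof}
Replacing $L$ by $\Lambda$ only changes $\kappa$, so assume that $L$ is very ample. We may also assume $\rho\ge10$. Twisting all Chern characters by $\nu(T)$ translates all slopes and chords, so we compute as if $\nu(T)=0$.

A general projection $\pi\colon X\to\P^3$ is finite and flat of degree $h$. The bundle $\pi_*\O_X$ has no intermediate cohomology, so it is a sum of line bundles $\O(-j)$ by Horrocks' theorem. Here $0\le j\le4$, because $H^0(\O_X(-1))=0=H^3(\O_X(1))$. The exact functor $\Phi(G)=\pi_*G(2)$ has left adjoint $E\mapsto\pi^*E(-2)$ and right adjoint $E\mapsto\pi^*E(2)$. Since $\pi^*$ preserves $\mu$-semistability \cite[Lemma 3.2.2]{HL}, every sheaf $G$ on $X$ satisfies
\begin{equation}\label{slopes}
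\mu^-(\Phi G)\ge\mu^-(G)-2,\qquad\mu^+(\Phi G)\le\mu^+(G)+2.
\end{equation}
Grothendieck-Riemann-Roch gives
\begin{equation}\label{grr}
\ch(\Phi G)=\pi_*\big(\!\ch(G)(1+\theta)\big),\qquad\theta=\tfrac16L^2+\tfrac1{12}c_2.
\end{equation}
Taking $G=\O_X$ shows that $\theta L\le2h$.

Let $P=(0,\rho^2/2)$, $P'=(0,\rho^2/2+2)$ and $\rho'=\sqrt{\rho^2+4}$. Since $\Phi T$ is pure, its HN factors at $P$ have finite slopes $\lambda$. Their chords $(p,q)$ satisfy $pq=-\rho^2$ and $p+q=2\lambda$. We claim that $|\lambda|<10$.

Suppose that the first factor $E$, which is a sheaf, has $\lambda\ge10$. Then $q\ge\rho+10$ and $-\rho+5\le p<0$. Let $N$ and $G$ be the kernel and image in $\A_2$ of the nonzero map $\pi^*E(-2)\to T$. Both are sheaves, so by \eqref{slopes} the sequence
$$
0\to\Phi N\to\textstyle\bigoplus E(-j)\to\Phi G\to0
$$
is exact in $\A_0$. Semistability of $T$ at $(2,\rho^2/2)$ gives $\ch_2(G)L\le\frac12\rho^2h\rk G$. So $\nu_{P'}(\Phi G)\le0$ by \eqref{grr}. The last HN factor of $\Phi G$ at $P'$ therefore has a chord $(p',q')$ with $p'\le-\rho'$ and $0<q'\le\rho'$. It receives a nonzero map from some $E(-j)$. But $p'<p-j<q'<q-j$, contradicting \eqref{cross}.

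Suppose that the last factor $B$ has $\lambda\le-10$. Then $p\le-\rho-10$ and $0<q\le\rho-5$. Let $G$ and $N$ be the image and cokernel in $\A_{-2}$ of the nonzero map $T\to\pi^*B(2)$. Both have torsion $\H^0$, so by \eqref{slopes} the sequence
$$
0\to\Phi G\to\textstyle\bigoplus B(4-j)\to\Phi N\to0
$$
is exact in $\A_0$. Now $\rk G\le0$ and $\ch_2(G)L\ge\frac12\rho^2h\rk G$, so $\nu_{P'}(\Phi G)\ge0$. The first HN factor of $\Phi G$ at $P'$ maps nontrivially to some $B(i)$ with $0\le i\le4$. Its slope is finite, because $B(i)$ is semistable along a chord which crosses $b=0$. So its chord has $-\rho'\le p'<0$ and $q'\ge\rho'$. Then $p+i<p'<q+i<q'$, again contradicting \eqref{cross}. This proves the claim.

Take an HN factor with $(\ch_0,\ch_1)=(r,m)$. It has $\ch_2=\lambda m+\rho^2r/2$. From $m\ge pr$ and $m\ge qr$ we get $\rho^2|r|\le m\max(|p|,q)\le m(\rho+20)$. So (T4) gives
$$
\ch_3\ \le\ \big(\tfrac16\rho^2+\tfrac23\lambda^2\big)m+\tfrac13\lambda\rho^2r\ \le\ \tfrac16(\rho+30)^2m.
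$$
Sum over the factors and apply \eqref{grr} and \eqref{c2}.
\end{proof}

Now let $E$ be a sheaf of rank 1, and put $\mu=\mu(E)$ and $e=e(E)=-\ch_2^\mu(E)L$. Suppose that $E$ is semistable along $(\mu+p,\mu+q)$. By (T1) and the equation of the chord,
$$
q\le0,\qquad e=hpq/2\ge0.
$$
Any nonzero torsion subsheaf of $E$ is pure of dimension 2, with slope at most $\mu+(p+q)/2$. By the Hodge index theorem a torsion-free sheaf of rank 1 satisfies
\begin{equation}\label{hodge}
\ch_2^bL\le(\ch_1^bL^2)^2/2h.
\end{equation}
Let $m$ be the multiplicity of $E_{\rm tors}$. Then $m\le|q|h$ by (T1), so $-e\le m(p+q)/2+m^2/2h\le mp/2$. That is,
\begin{equation}\label{tors}
m(E_{\rm tors})\le2e/|p|.
\end{equation}
For a line bundle $M$ define
$$
\sigma(M)=h^0(M)-\frac{(ML^2)^3}{6h^2}-\frac{c_2M}{12}.
$$
Thus $\sigma(\O(s))=0$ for $s>0$.

\begin{lemma}\label{rankone}
With $E$ as above, let $s\in\mu+\Z$ satisfy $\kappa\le s\le|p|/4$ and $8e<s^2h$. Then $E$ has a quotient $G$, either zero or pure of dimension 2, with the following properties. Its slope HN factors have multiplicities $m_j$ and slopes
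$$
\mu-z_j-s/8\ \ge\ \mu+(p+q)/2,
$$
where $z_j>0$ and $\sum m_jz_j\le e$. Moreover
\begin{equation}\label{ch3}
\ch_3^\mu(E)\ \le\ \tfrac12\sum m_jz_j^2+4se+\sigma\big((\det E)(s-\mu)\big),
\end{equation}
and $H^2(E(t-\mu))=0$ for all $t\in\mu+\Z$ with $t\ge s+\max\{0,z_j\}$.
\end{lemma}

\begin{proof}
Twist all Chern characters and slopes by $\mu$, and write $\langle t\rangle$ for tensoring by $\O(t-\mu)$. Note that $|q|<s/16$. Let $P$ be the point of the chord $(-s,-s/4)$ with $b=-3s/4$. Let $E_0\subset E$ be the part of the HN filtration at $P$ with slopes $>-5s/8$, and put $G=E/E_0\in\A_b$.

The inequality $8e<s^2h$ says that $\nu_P(E)>-5s/8$, so $E_0\ne0$. Torsion subsheaves of $E$ have slope at most $-2s$, so $\rk E_0\ge1$. By (T1), both $E_0$ and $\H^0G$ have $\mu^-\ge-s/4$. Hence
$$
\tfrac34sh=\ch_1^b(E)L^2\ge\tfrac12sh\,(\rk E_0+\rk\H^0G).
$$
So $E_0$ has rank 1 and $G$ is a torsion sheaf. By construction $G$ is zero or pure of dimension 2, with HN slopes at most $-5s/8$. Thus $z_j\ge s/2$. These slopes are at least $(p+q)/2$ by the semistability of $E$.

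Let $T$ be the torsion of $E_0$ and let $m=\sum m_j$. Since $\mu(E_0/T)\ge-s/4$, we have $m+m(T)\le sh/4$. So \eqref{hodge} gives
$$
\ch_2(E_0)L\le-2s\,m(T)+\tfrac s8\big(m+m(T)\big)\le\tfrac18sm.
$$
Combining this with $-e=\ch_2(E_0)L-\sum m_j(z_j+s/8)$ gives
$$
\sum m_jz_j\le e,\qquad m\le2e/s,\qquad-\ch_2(E_0)L\le e.
$$
By \eqref{rank} the HN factors of $G$ are semistable at radius $s/4$. So Proposition \ref{push} gives
\begin{equation}\label{chG}
\ch_3(G)\le\sum m_j\Big(\tfrac12\big(z_j+\tfrac s8\big)^2+\tfrac1{24}s^2\Big)\le\tfrac12\sum m_jz_j^2+se.
\end{equation}

For $t\ge s$ the object $\O(\mu-t)[1]$ is semistable at $P$, with slope at most $-5s/8$. So it receives no map from $E_0$, and $H^2(E_0\langle t\rangle)=0$ by Serre duality. Similarly \eqref{cross} gives $H^2(G\langle t\rangle)=0$ for $t\ge s+\max z_j$. This proves the last assertion.

A nonzero section of $T\langle s\rangle$ would give a subsheaf $\O_S(\mu-s)\subset T$ for some divisor $S$. Its slope would be at least $-s-m(T)/2h>-2s$, which is impossible. So if $M=(\det E)(s-\mu)$, then
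$$
\chi(E_0\langle s\rangle)\le h^0(E_0\langle s\rangle)\le h^0((E_0/T)\langle s\rangle)\le h^0(M).
$$
By Riemann-Roch and \eqref{c2} this says
$$
\ch_3(E_0)\le\sigma(M)-s\ch_2(E_0)L+\tfrac12s^2m+\tfrac1{12}c_2\ch_1(G)\le\sigma(M)+3se.
$$
Adding \eqref{chG} gives \eqref{ch3}.
\end{proof}

The terms $\sigma$ will occur in pairs, and can then be discarded.

\begin{lemma}\label{flop}
Let $M,M'$ be line bundles with $ML^2=sh$, $M'L^2=s'h$ and $M+M'\equiv(s+s')L$. If $s\ge\kappa$ and $|s-s'|\le1$ then $\sigma(M)+\sigma(M')\le0$.
\end{lemma}

\begin{proof}
Suppose that $|M|$ is empty, or that its moving part $M_0$ is not big. In the latter case $H^0(M_0-\Lambda)=0$. So in both cases \eqref{crude} and $c_2L\ge0$ give
$$
\sigma(M)+\sigma(M')\le5h(s+20)^2+\tfrac h6(s'+30)^3-\tfrac h6(s^3+s'^3)\le0.
$$
By symmetry it remains to show that $\sigma(M)\le0$ when $M_0$ is big.

A finite sequence of flops of $M_0$-negative rays takes $M_0$ to a nef and big divisor $M_0^+$ on a smooth Calabi-Yau 3-fold $X^+$ \cite{Ka,Ko}. Each of these flops decreases $c_2\cdot M_0$, by \cite[(2.1.2)]{W1}; see also the proof of \cite[Proposition 1.1]{W2}. By Kawamata-Viehweg vanishing,
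$$
h^0(M)=h^0(M_0)=\chi(M_0^+)\le\tfrac16(M_0^+)^3+\tfrac1{12}c_2M_0.
$$
Write $M=M_0+N$ and $NL^2=ah$, so that $0\le a\le s$. Applying \eqref{crude} to large multiples of $M_0$ gives $(M_0^+)^3\le(s-a)^3h\le(s^3-s^2a)h$. So $\sigma(M)\le-\frac16s^2ah-\frac1{12}c_2N$, which is at most $0$ by \eqref{c2}.
\end{proof}

For a 2-dimensional sheaf $F$ with $\ch_1(F)=H$, define the \emph{defect}
$$
\df(F)=\tfrac1{24}k^3h-\ch_3^{\nu(F)}(F).
$$
If $\ch(F)=v$ then $\df(F)=n+\frac12kd+d^2/2kh$. For a class $x=(x_0,x_1,x_2,x_3)$ we write $x^\star=(-x_0,x_1,-x_2,x_3)$, so that $\ch(B^\vee[1])=\ch(B)^\star$.

\begin{prop}\label{structure}
Let $k\ge\kappa$. Let $F$ be a slope semistable 2-dimensional sheaf with $\ch_1(F)=H$ and $\df(F)\le10^{-7}k^3h$. Then $F$ has a sequence $0\to E\to F\to B\to0$ as in {\rm(T2)}, in which $E$ and $E'=\H^0(B^\vee[1])$ are sheaves of rank 1. The number $p$ attached to each of them satisfies $0.99k\le|p|\le k$. Writing $e=e(E)$ and $e'=e(E')$, we have
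\begin{equation}\label{gap}
\df(F)\ \ge\ \tfrac12k(e+e')-\ch_3^{\mu(E)}(E)-\ch_3^{\mu(E')}(E')\ \ge\ \tfrac15k(e+e').
\end{equation}
If $\ch(F)=v$, then also
\begin{equation}\label{mu}
e-e'=d+\mu(E)kh.
\end{equation}
\end{prop}

\begin{proof}
Put $\eta=10^{-5}$. If $F$ were semistable at radius $(\frac12-\eta)k$, then Proposition \ref{push} would give $\df(F)\ge\eta k^3h/24>10^{-7}k^3h$. So (T2) applies with $\rho_0>(\frac12-\eta)k$, and $\rk E=1$ by \eqref{rank}.

Let $\mu=\mu(E)$, so that $\mu(B)=\mu-k$ and $\mu(E')=k-\mu$. By (T1) the endpoints of the chord lie in $[\mu-k,\mu]$. Using (T3), we see that for both $E$ and $E'$
$$
(1-2\eta)k\le|p|\le k,\qquad|q|\le2\eta k.
$$
Thus $e,e'\le\eta k^2h$. By (T3) again,
\begin{equation}\label{class}
\ch(F)=\ch(E)+\ch(E')^\star-(0,0,0,t)\quad\text{for some }t\ge0.
\end{equation}
Expanding this gives $\ch_2^\mu(F)L=e'-e-k^2h/2$, which implies \eqref{mu}. It also gives
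$$
\df(F)=\tfrac12k(e+e')-\ch_3^{\mu(E)}(E)-\ch_3^{\mu(E')}(E')+t+\frac{(e-e')^2}{2kh}.
$$
Apply Lemma \ref{rankone} to $E$ and $E'$, with $s,s'\in[\frac k{100},\frac k{100}+1]$. All the $z_j$ are at most $(\frac12+\eta)k$, and the two terms $\sigma$ have nonpositive sum by Lemma \ref{flop}. So the two third Chern characters add up to at most $\frac3{10}k(e+e')$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We begin with some uniform bounds for curves.

\begin{lemma}\label{curves}
Let $Z\subset X$ have dimension at most 1 and degree $e$. Let $M\equiv jL$ with $j\ge\kappa(e+1)$.
\begin{enumerate}[\rm(a)]
\item $H^2(\I_Z(M))=H^1(\O_Z(M))=0$. In particular $\chi(\O_Z)\ge-\kappa e(e+1)$.
\item If $Z$ is a curve and $S$ is a prime divisor, some section of $\I_Z(M)$ does not vanish on $S$.
\item Every effective 1-cycle of degree $e$ is the cycle of a curve with $\chi\le16e^2$.
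\item If $k\ge\kappa$ and $e<k/2$, then $\chi(\O_Z)\ge-\frac3{10}ke$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $Z$ is a curve. A general member of $|\Lambda|$ cuts it in a scheme of length $10e$, which imposes independent conditions on $|M+i\Lambda|$ for all $i\ge0$. So $H^1(\O_Z(M+i\Lambda))$ is independent of $i\ge0$, and it vanishes for $i\gg0$.

(b) Each reduced component $\Gamma$ of $Z$ is the set-theoretic intersection of cones in $|(\Lambda\cdot\Gamma)\Lambda|$. Choose one which does not contain $S$, and raise its equation to the multiplicity of $Z$ along $\Gamma$. The product of these powers is a section of $\I_Z(10e\Lambda)$. Multiply it by a general section of $M-10e\Lambda$.

(c) The Euler characteristic is subadditive for unions of curves with no common component. So we need only treat $a\Gamma$ with $\Gamma$ integral. Choose $\xi\in H^0(T_X(3\Lambda))$ generically transverse to $\Gamma$, and consider the ideals
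$$
J_t=\{f:\xi^if\in\I_\Gamma\text{ for all }i<t\}.
$$
They do not depend on a local trivialization of $\Lambda$. The operator $\xi^t$ embeds $J_t/J_{t+1}$ as a nonzero subsheaf of $\O_\Gamma(3t\Lambda)$. So $J_a$ defines a curve with cycle $a\Gamma$ and $\chi\le\sum_{t<a}(1+30t\deg\Gamma)\le16e^2$.

(d) Put $b=-1/h$. Then $\ch_1^bL^2$ takes integer values, equals 1 on $\I_Z$, and is positive on its nonzero subobjects. So $\I_Z$ is $\nu_{b,w}$-semistable for all $w$, and hence is semistable along $(-k,-2e/kh)$. Apply Lemma \ref{rankone} with $s=\lceil k/100\rceil$.
\end{proof}

The proof of the next lemma uses the principle of \cite{dFKL} that a negative curve forces the higher cohomology of multiples to grow.

\begin{lemma}\label{nef}
Let $A$ be a divisor with $AL^2=0$, and put $\delta=-A^2L\ge0$. Then $|A\cdot\Gamma|\le\kappa\sqrt\delta\,\deg\Gamma$ for every effective 1-cycle $\Gamma$.
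\end{lemma}

\begin{proof}
We may assume that $L$ is very ample. If $\delta=0$ then $A\equiv0$, by the Hodge index and Lefschetz theorems. So let $\delta\ge1$, and take a smooth $S\in|L|$. An integral curve $\Gamma\subset S$ of degree $e$ has $\Gamma^2\ge-e-2$. By the Hodge index theorem,
$$
(A\cdot\Gamma)^2\le\delta\,(e^2/h-\Gamma^2)\le4\delta e^2.
$$
So $M=jL\pm A$ is nef on $S$, where $j=\lceil2\sqrt\delta\,\rceil$.

Since $K_S=L|_S$, the bundle $(mM+tL)|_S$ has no higher cohomology for $m\ge0$ and $t\ge2$. Descending induction on $t$ shows that $H^2$ and $H^3$ of $mM+L$ vanish, and that
$$
h^1(mM+L)=\sum_{t\ge2}\dim\operatorname{coker}\big(H^0(X,mM+tL)\to H^0(S,mM+tL)\big).
$$
By \eqref{crude} and Riemann-Roch, the left hand side is at most $\frac16m^3(3j\delta\mp A^3)+O(m^2)$. Both numbers $3j\delta\mp A^3$ are therefore nonnegative. Hence $h^1(mM+L)\le j\delta m^3+O(m^2)$.

Suppose that $M\cdot\Gamma=-\epsilon\deg\Gamma<0$ for an integral curve $\Gamma\subset X$. A section of $mM+tL$ with multiplicity $a$ along $\Gamma$ gives a nonzero section of $\operatorname{Sym}^a\Omega_X(mM+tL)|_\Gamma$. Since $\Omega_X$ is a subbundle of a sum of copies of $\O(3)$, we get $3a\ge m\epsilon-t$. So $a\ge t$ whenever $t\le m\epsilon/4$.

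On the other hand $(mM+4L)|_S$ is 0-regular, so $(mM+tL)|_S$ generates $(t-4)$-jets at a point of $S\cap\Gamma$. Thus the $t$-th cokernel has dimension at least $\binom{t-2}2$ for $4\le t\le m\epsilon/4$. Summing and letting $m\to\infty$ gives $\epsilon^3\le384j\delta$. So $j+\epsilon\le14\sqrt\delta$.
\end{proof}

\begin{lemma}\label{stable}
Let $Z\subset D\equiv H$ with $\dim Z\le1$. Let $F\supset\I_Z/\O(-D)$ be a pure 2-dimensional sheaf with the same $\ch_1$ and $\ch_2$ as $v$. Suppose that every divisor $0<D'<D$ satisfies
\begin{equation}\label{stab}
\deg(Z\cap D')<\frac{m(kh-m)}{2h}+\frac{md}{kh},\qquad\text{where }m=D'L^2.
\end{equation}
Then $F$ is slope stable. The condition \eqref{stab} holds if $\deg Z<k/4$. It also holds if $\deg Z=d$ and $2d<km$.
\end{lemma}

\begin{proof}
At the generic points of $D$, a proper pure 2-dimensional quotient $G$ of $F$ agrees with some $\O_{D'}$. So $G$ contains the image of $\I_Z$ in $\O_{D'}$. By the Hodge index theorem, $\ch_2(G)L\ge-m^2/2h-\deg(Z\cap D')$. Then \eqref{stab} gives $\nu(G)>-k/2-d/kh=\nu(F)$. The last two assertions follow from $1\le m\le kh-1$.
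\end{proof}

A standard sheaf $F$ has $\Ext^1(F,N)\ne0$ for the line bundle $N=\tau(-D)\equiv-H$. We use this to recognize nonstandard sheaves in the next two constructions.

\begin{lemma}\label{construct}
Let $C_1,C_2$ attain $n^*$, and suppose that $H^1(\O_{C_2}(M))=0$ for all $M\equiv H$. Suppose that there are nonzero sections $f_1$ of $\I_{C_1}(k-j)$ and $f_2$ of $\I_{C_2}(j)$ such that $D=\{f_1f_2=0\}$ and $Z=C_2$ satisfy \eqref{stab}. Then for every $n\ge n^*$ there is a slope stable sheaf of class $v$ which is not standard.
\end{lemma}

\begin{proof}
The derived dual $\I_{C_1}^\vee$ has cohomology $\O_X$ in degree 0 and $\omega_{C_1}$ in degree 1. Let $F$ be the cone of the composition
$$
\I_{C_1}^\vee(-k)\xrightarrow{\ f_1^\vee\ }\O(-j)\xrightarrow{\ f_2\ }\I_{C_2}.
$$
It is a sheaf, and sits in an exact sequence
$$
0\to\I_{C_2}/\O(-D)\to F\to\omega_{C_1}(-k)\to0.
$$
So it has class $v$ with $n=n^*$. Since the $C_i$ are Cohen-Macaulay, $F$ has Tor-amplitude $[-1,0]$ and is therefore pure. It is slope stable by Lemma \ref{stable}. For $N\equiv-H$ we have an exact sequence
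$$
H^0(\I_{C_1}\otimes N(k))\to\Ext^1(F,N)\to H^2(\I_{C_2}\otimes N^{-1})^*,
$$
whose outer terms vanish. Any subsheaf $F'\subset F$ of colength $n-n^*$ is again slope stable, with $\Ext^1(F',N)=0$.
\end{proof}

\begin{lemma}\label{deform}
Let $k\ge3$ and $M\equiv H$. Suppose that $Z\in I_n(X,\beta)$ lies on a surface $S\in|\lfloor k/3\rfloor L|$, and that $H^2(\I_Z(M))=0\ne H^1(\I_Z(M))$. Then there are a divisor $D\in|M|$ containing $Z$ and a flat family $(F_t)_{t\in\CC}$ such that $F_0=\I_Z/\O(-D)$ and $\Ext^1(F_t,\O(-M))=0$ for $t\ne0$.
\end{lemma}

\begin{proof}
The class $M-2S$ is ample, so it is effective. Choose $D=S+S'\in|M|$ with $S'\ge S$. Put $Q=\I_Z/\O(-S)$ and $R=\O(-S)/\O(-D)$. Then $F_0$ is an extension of $Q$ by $R$, say with class $\eta_0$. The group $\Ext^1(R,\O(-D))$ is spanned by the class $\vartheta$ of the extension $\O(-S)$. We have $\vartheta\circ\eta_0=0$, because $\eta_0$ comes from $\Ext^1(Q,\O(-S))$.

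By Kodaira vanishing, $H^i(Q(M))=H^i(\I_Z(M))$ for $i>0$. By Serre duality, $\Ext^1(Q,\O(-D))=0$ and there is a nonzero $\xi\in\Ext^2(Q,\O(-D))$. The equation of $S'$ annihilates $Q$, so $\xi$ maps to zero in $\Ext^2(Q,\O(-S))$. Hence $\xi=\vartheta\circ\eta_1$ for some $\eta_1\in\Ext^1(Q,R)$.

Let $F_t$ be the extension with class $\eta_0+t\eta_1$. Then $\Ext^1(F_t,\O(-D))$ is the kernel of the connecting map $\vartheta\mapsto t\xi$, which is zero for $t\neq0$.
\end{proof}

\begin{prop}\label{scheme}
Let $k\ge\kappa$ and $kd+n\le k^3/200$. Suppose that $H^2(\I_Z(M))=0$ for all $Z\in I_n(X,\beta)$ and all $M\equiv H$. Suppose also that the standard sheaves of class $v$ are slope stable, and are the only slope semistable sheaves of that class. Then all the conclusions of Theorem \ref{thm:main}(a) hold.
\end{prop}

\begin{proof}
Let $F=(\I_Z/\O(-D))\otimes\tau$ be standard and let $N\equiv-H$. The vanishing of $H^2$ gives
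\begin{equation}\label{unique}
\Ext^1(F,N)=\Hom(\tau(-D),N).
\end{equation}
Put $j=\lfloor k/3\rfloor$. Every $Z$ lies on a surface in $|jL|$, because
$$
h^0(\O_Z(j))\le h^0(\O_Z(k))=kd+n<h^0(\O(j)).
$$
Suppose that $H^1(\I_Z(M))\ne0$, and take the family of Lemma \ref{deform}. Its general member is slope stable, so it is standard. There are finitely many $N\equiv-H$, so by semicontinuity one of them has $\Ext^1(F_t,N)\ne0$ for all $t$. Applying \eqref{unique} to $F_0$ gives $N=\O(-M)$, a contradiction. Hence \eqref{van} holds for every $M\equiv H$.

By \cite[Theorem 1]{GST}, each $\hilb_{\beta,n}(\H/|M|)\times\{\tau\}$ is now an open subscheme of $\M(v)$.\footnote{The inverse map can be seen directly. The groups $\Ext^i(i_*I_Z,\O(-M))$ are $0,\CC,0$ for $i=0,1,2$. So in any flat family the relative $\sExt^1$ is a line bundle near $i_*I_Z$, compatible with base change. The universal extension is a family of Joyce-Song pairs, to which \cite[Proposition 2.1]{GST} applies.} These subschemes are disjoint, since $F$ determines both $M=\det F$ and $\tau(-M)$ by \eqref{unique}. They cover $\M(v)$ by hypothesis.
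\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The standard sheaves are slope stable by Lemma \ref{stable}. If $X$ contains an integral curve of degree $\ell\le k/K$, then Lemma \ref{curves}(c) gives $n^*\le k\ell+1+16(d+\ell)^2$. So under either hypothesis
$$
\min(n,n^*)\le2k^2/K.
$$

For (b), let $C_1,C_2$ attain $n^*\le2k^2/K$. Lemma \ref{curves}(d) gives $n^*\ge\frac25k\deg C_1-\frac3{10}kd$. So both curves have degree at most $7k/K$. By Lemma \ref{curves}(a),(b) and Lemma \ref{stable}, we may apply Lemma \ref{construct} with $j=\lfloor k/2\rfloor$.

For (a), let $F$ be slope semistable of class $v$, with $n<n^*$. Then $\df(F)\le3k^2/K$, so Proposition \ref{structure} applies and gives $e+e'\le15k/K$. By \eqref{tors}, $E$ and $E'$ are torsion-free. By \eqref{mu}, the integer $\mu(E)h$ has absolute value at most $16/K$, so it is zero. Therefore
$$
E=\I_Z(A),\qquad E'=\I_{Z'}(A'),\qquad AL^2=0,\quad A+A'\equiv H.
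$$
Put $\delta=-A^2L$. Then $e=\deg Z+\delta/2$ and $e'=\deg Z'+\delta/2$. By \eqref{class} we have $\beta=[Z]-[Z']-kAL$. Intersecting with $A$ and using Lemma \ref{nef} gives
$$
k\delta=A\cdot(\beta+[Z']-[Z])\le16\kappa k\sqrt\delta/K.
$$
Since $\delta$ is a nonnegative integer, it is zero. Thus $A\equiv0$, and \eqref{class} becomes
\begin{equation}\label{final}
[Z]=\beta+[Z'],\qquad n=H\cdot Z'+\chi(\O_{Z'})+\chi(\O_Z)+t.
\end{equation}
If $[Z']\ne0$, then the largest curves contained in $Z'$ and $Z$ show that $n\ge n^*$. So $[Z']=0$.

Put $N=\H^{-1}B$ and $Q=\H^0B$. Being semistable of finite slope, $B$ has no subobject which is a sheaf of dimension at most 1. Applied to $N^{**}/N$, this shows that $N$ is a line bundle. The torsion sheaf $\sExt^1(Q,\O)$ injects into $E'$, so $\dim Q\le1$. Comparing second Chern characters gives $[Q]=[Z']=0$. Hence $\Ext^2(Q,N)=0$ and $B=N[1]\oplus Q$, which forces $Q=0$. So $F=E/N$ is standard. Proposition \ref{scheme} and Lemma \ref{curves}(a) now complete the proof.
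\end{proof}

\section{Proof of Theorem \ref{thm:pic}}\label{sec:pic}

In this section $X$ is fixed, $\Pic X=\Z L$, and implied constants depend on $X$. All multiplicities are divisible by $h$, the members of $|L|$ are integral, and the terms $\sigma$ in \eqref{ch3} vanish. We need a rough form of the Castelnuovo bound. Sharper genus bounds are proved in \cite{LR,LLPZ}.

\begin{lemma}\label{castel}
Let $Z$ run through curves of degree $e\to\infty$.
\begin{enumerate}[\rm(a)]
\item $\chi(\O_Z)\ge-e^2/2h-o(e^2)$, and $H^1(\O_Z(t))=0$ for $t\ge e/h+o(e)$.
\item Suppose that $\chi(\O_Z)$ is minimal among curves of degree $e$. Then $\chi(\O_Z)\le-e^2/2h+O(e)$. Moreover $Z\subset S+S'$, where $S\in|L|$, $\deg(Z\cap S)\ge e-O(1)$, and $S'$ has bounded degree.
\end{enumerate}
\end{lemma}

\begin{proof}
The argument for Lemma \ref{curves}(d) now works with $b=-1$. So $\I_Z$ is semistable along a chord with $p=-2e/h-1$. Apply Lemma \ref{rankone} with $s=\lceil e^{2/3}\rceil$. Since $m_j\ge h$ we have $z_j\le e/h$, and (a) follows.

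For (b), write $e=e_0+ah$, where $e_0$ is the least degree of a curve in the same residue class modulo $h$. The union of a curve of degree $e_0$ and a general complete intersection of type $(1,a)$ gives the upper bound for $\chi(\O_Z)$.

By \eqref{ch3}, the largest $z_j$ is then $e/h-o(e)$, and it has $m_j=h$. So there is an exact sequence
$$
0\to\I_{Z'}(-S)\to\I_Z\to T\to0,
$$
where $S\in|L|$ and $T$ is the ideal sheaf of $Z\cap S$ in $S$. The residual scheme $Z'$ is empty or a curve, of degree $e'=o(e)$. Proposition \ref{push} and \eqref{rank} give $\ch_3(T)\le(e-e')^2/2h+O(e)$. Together with Lemma \ref{curves}(a) for $Z'$, this gives
$$
e^2/2h\le(e-e')^2/2h+O(e'^2+e).
$$
Hence $e'=O(1)$, and Lemma \ref{curves}(b) provides $S'$.
\end{proof}

If $2d<kh$, the standard sheaves are slope stable by Lemma \ref{stable}. If $2d>kh+c_0$, take a curve of class $\beta$ as in Lemma \ref{castel}(b) and a divisor $D\in|H|$ containing $S+S'$. Add points of $D$ to get $Z\in I_n(X,\beta)$. For $c_0$ large we have $\deg(Z\cap S)>(k-1)h/2+d/k$. So the image of $i_*I_Z$ in $\O_S$ is a strictly destabilizing quotient.

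It remains to prove (a) and (b) when $2d\le kh+c_0$ and the standard sheaves are slope stable. Suppose that there is a sequence of counterexamples with $k\to\infty$. We pass freely to subsequences, and assume that $d/kh\to u\in[0,\frac12]$. By Theorem \ref{thm:main} we have $u>0$. Fixing $C_1$ and choosing $C_2$ as in Lemma \ref{castel}(b) gives
\begin{equation}\label{upper}
n^*\le-d^2/2h+O(k).
\end{equation}

\begin{proof}[Proof of \textup{(b)}]
Let $C_1,C_2$ attain $n^*$, with degrees $e_1\le k/4$ and $e_2=d+e_1$. Lemma \ref{castel}(a) and \eqref{upper} give
$$
e_1\big(k-d/h-e_1/h\big)\le o(k^2).
$$
So $e_1=o(k)$, and then $\chi(\O_{C_2})\le-e_2^2/2h+o(k^2)$. Let $j=\lfloor3k/4\rfloor$. By Lemma \ref{castel}(a) we have $H^1(\O_{C_2}(t))=0$ for $t\ge j$. Therefore
$$
h^0(\I_{C_2}(j))-h^0(\O(j-1))\ge(jh-e_2)^2/2h-o(k^2)>0.
$$
Choose $S\in|L|$ maximizing $\deg(C_2\cap S)$. By the last inequality and Lemma \ref{curves}(b), there are sections $f_2$ of $\I_{C_2}(j)$ and $f_1$ of $\I_{C_1}(k-j)$ which do not vanish on $S$.

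We check \eqref{stab} for $D'\in|aL|$. Its right hand side is $a(k-a)h/2+ad/k$, which exceeds $e_2$ when $2\le a\le k-1$. If $a=1$ then $D'\ne S$, so $\deg(C_2\cap D')+\deg(C_2\cap S)\le e_2+h$. Thus $\deg(C_2\cap D')\le(e_2+h)/2$, and \eqref{stab} holds again. So Lemma \ref{construct} applies.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
Let $n<n^*$, and let $F$ be slope semistable of class $v$. By Proposition \ref{scheme} and Lemma \ref{castel}(a), it is enough to show that $F$ is standard. By \eqref{upper},
$$
\df(F)\le\tfrac12k^2h\,u(1-u)+o(k^2).
$$
So Proposition \ref{structure} applies. It gives $e+e'=O(k)$, and hence $q=O(1)$ for both $E$ and $E'$. Apply Lemma \ref{rankone} to them with $s=\lceil k^{2/3}\rceil$. Let $z$ be the largest $z_j$ which occurs for either sheaf, or $0$ if there is none. We may assume that $z/k\to y$ and $(e+e')/kh\to Y$.

We have $y\le\min(Y,\frac12)$. Since $\mu(E)\in\Z$, \eqref{mu} gives $Y\ge u$. The first inequality of \eqref{gap} and \eqref{ch3} give
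$$
Y(1-y)\le u(1-u).
$$
This forces $Y\le\frac12$. Then $u(1-u)\le Y(1-Y)\le Y(1-y)$, so $y=Y=u$. Thus one of $e,e'$ is $o(k)$ and the other is $ukh+o(k)$. The first of the corresponding sheaves is torsion-free by \eqref{tors}. The second has a pure quotient of multiplicity $h$ with $z_j=uk+o(k)$.

\emph{Case 1: $e'=o(k)$.} Then $\mu(E)=0$ by \eqref{mu}, and $E'=\I_{Z'}(k)$. If $E$ is torsion-free, the argument from \eqref{final} onwards shows that $F$ is standard. Otherwise its torsion $T$ has multiplicity $h$ by \eqref{tors}, and $\nu(T)\le\nu(F)\le-k/2$. Write $E/T=\I_Z(-1)$, so that $e=\deg Z-h\nu(T)-h/2$. It follows that $u=\frac12$, $\deg Z=o(k)$ and $\nu(T)=-k/2+o(k)$.

\emph{Case 2: $e=o(k)$.} Then \eqref{mu} gives $u=\frac12$ and $\mu(E)=-1$, so $E=\I_Z(-1)$. The quotient $T'$ of $E'$ found above has $\nu(T')=k/2+o(k)$ and $\nu(T')\ge-\nu(F)$. Its kernel has $\ch_2^{\mu(E')}L=o(k)$. Any torsion in this kernel would have bounded multiplicity by \eqref{tors}, and slope at most $\mu(E')-k/3$. This would contradict \eqref{hodge}. So the kernel is $\I_{Z'}(k)$ with $\deg Z'=o(k)$. Put $T=\sExt^1(T',\O)$.

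We must exclude the two remaining possibilities. In both of them $u=\frac12$, and \eqref{class} becomes
\begin{equation}\label{three}
v=\ch(\I_Z(-1))+\ch(T)+\ch(\I_{Z'}(k))^\star-(0,0,0,t),\qquad t\ge0.
\end{equation}
Here $Z$ and $Z'$ have degree $o(k)$. The sheaf $T$ is torsion-free of rank 1 on some $S\in|L|$, with $\nu(T)=-k/2+o(k)$ and $\nu(T)\le\nu(F)$. By increasing $t$ we may assume that each of $Z,Z'$ is empty or a curve.

By \eqref{upper}, \eqref{three} and Lemma \ref{curves}(a), we have $\ch_3(T)\ge k^2h/8-o(k^2)$. Let $j=\lfloor k/4\rfloor$. Then $\chi(T(j))\ge k^2h/32-o(k^2)>0$. Also $H^0(T(j))=0$, since $\nu(T)<\nu(\O_S(-j))$. So $H^2(T(j))\ne0$, and there is a nonzero class in
$$
\Ext^1(T,\O(-j))=H^0\big(\sExt^1(T,\O(-j))\big).
$$
The sheaf on the right is pure, so this class is nonzero at the generic point of $S$. Push it out along a map $\O(-j)\to\I_Z(-1)$ which does not vanish on $S$; one exists by Lemma \ref{curves}(b). The resulting extension is free at the generic point of $S$, and its torsion injects into $T$. So it is torsion-free, and we get an exact sequence
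$$
0\to\I_Z(-1)\to\I_W\to T\to0
$$
for some subscheme $W$ of dimension 1.

By \eqref{three}, the equations \eqref{final} hold with $W$ in place of $Z$. Since $n<n^*$, it follows that $Z'=\emptyset$. A section of $\I_Z(k-1)$ gives a divisor $D\in|H|$ containing both $W$ and $S$. Adding $t$ points of $D$ to $W$ gives a standard sheaf of class $v$. It has a quotient of multiplicity $h$ and slope $\nu(T)\le\nu(F)$. This contradicts the slope stability of standard sheaves.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

The sufficiency of \eqref{van} is \cite[Theorem 1]{GST}. So suppose that \eqref{van} fails, and put $j=\lfloor k/3\rfloor$. We first show that it fails for some $Z\in I_n(X,\beta)$ which lies on a surface $S\in|jL|$. Adding points of $S$ to $Z$ preserves the failure, so it is enough to find such a $Z$ with $\chi(\O_Z)\le n$.

Assume that $k^3\ge K(d+1)^2$, and let $n_0\le n$ be the least integer for which \eqref{van} fails. Start from a subscheme of class $\beta$ as in Lemma \ref{curves}(c). Add $100kh+2$ points on a general intersection of two members of $|\Lambda|$. These points do not impose independent conditions on $|H|$, so $n_0\le16d^2+100kh+2$. Lemma \ref{curves}(a) now shows that every $Z\in I_{n_0}(X,\beta)$ has
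$$
h^0(\O_Z(j))\le\big(k+\kappa(d+1)\big)d+n_0<j^3h/6.
$$
So every such $Z$ lies on a surface in $|jL|$.

Assume instead that $\Pic X=\Z L$ and $k^3<K(d+1)^2$. For $k$ large, a curve $Z$ of class $\beta$ as in Lemma \ref{castel}(b) lies on a surface in $|jL|$. It has $\chi(\O_Z)\le n$ and $\chi(\O_Z(H))<0$, so $H^2(\I_Z(H))\ne0$.

Now take such a $Z\in I_n(X,\beta)$. If $H^2(\I_Z(H))=0$, then Lemma \ref{deform} deforms some $i_*I_Z$ to sheaves which do not come from $\hilb_{\beta,n}(\H/|H|)$. So the classifying map is not open.

If $H^2(\I_Z(H))\ne0$, choose any $D\in|H|$ containing $Z$, and put $F=i_*I_Z$. There is an exact sequence
$$
0\to\CC\to\Ext^1(F,\O(-H))\to H^2(\I_Z(H))^*\to0.
$$
The torsion-free extensions are ideal sheaves, and they form a nonempty open subset of $\P(\Ext^1(F,\O(-H)))$. If $F$ is simple, they give infinitely many distinct points of $\hilb_{\beta,n}(\H/|H|)$ with the same sheaf $F$. So in either case the Hilbert scheme is not locally complete. \qed

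\section{S-duality and polar terms}\label{sec:S}

S-duality predicts that the generating series of the invariants counting sheaves with $\ch_1=H$ are (mock) modular forms; see \cite[Section 4]{GST} and \cite{FT}. Suppose that $\Pic X=\Z L$, and let $D\in|H|$ be smooth. In the usual normalization, a sheaf $F$ contributes to the power $q^{\df(F)-\chi_{\rm top}(D)/24}$. So sheaves of small defect give the most polar terms.

Proposition \ref{structure} shows that, on any $(X,L)$ and for $k\ge K$, every slope semistable 2-dimensional sheaf with $\ch_1(F)=H$ satisfies
$$
\ch_3(F)\ \le\ \frac{H^3}{24}+\frac{(\ch_2(F)H)^2}{2H^3}\,.
$$
Equality holds for $F=\O_D$. This bound was derived from the conjecture of \cite{BMT} in \cite{To} and \cite[Theorem 1.1(i)]{F}, and follows from \cite{LLPZ} up to an error of order $kh$. It says that the series have no terms below the predicted leading power of $q$. Theorem \ref{thm:pic} then identifies the classes whose moduli space is a relative Hilbert scheme of slope stable sheaves, and \eqref{DT} gives their coefficients.

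Three cases remain open. Our value of $K$ is very large, so we say nothing about small $k$. We need $H$ to be a multiple of an ample class, whereas \cite{GST} allows any $H$ satisfying \eqref{van}. Finally, in higher Picard rank we have not described $\M(v)$ for $d>k/K$. There the twist $A$ in the proof of Theorem \ref{thm:main} need not vanish, and we expect that the threshold has to take it into account.

\end{document}
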